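\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
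\newcommand{\cW}{\mathcal{W}}
\newcommand{\fV}{\mathfrak{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Infinitesimal Torelli theorems for branched covers]{Infinitesimal Torelli theorems for double covers of surfaces and for abelian covers: bounds independent of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double covers of the projective line with at least eight branch points never satisfy the infinitesimal Torelli theorem. We show that surfaces behave in the opposite way, with a bound that does not depend on the base: every double cover of a smooth projective surface, branched along a smooth hypersurface section of even degree at least six, satisfies the infinitesimal Torelli theorem. The number six is optimal. The earlier bound for an arbitrary base grows with its canonical class and forces the anti-invariant deformations to vanish. We prove instead that these deformations always move the Hodge structure. This is an analogue of Max Noether's theorem for adjoint line bundles, and we obtain it by a descent on the quotients of a syzygy bundle. We also compute the kernel of the infinitesimal period map for abelian covers of degree at least three in every dimension $n\ge2$, under a positivity condition depending only on $n$. It is described by vector fields on the base, and it vanishes for cyclic covers.
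\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torelli problems for branched covers}
When a smooth projective variety is deformed its Hodge structure moves, and the infinitesimal Torelli problem is to decide whether it moves in every direction \cite[Problem~7.1]{Gri70}. For a variety $X$ of dimension $n$, the first-order motion of the holomorphic $n$-forms is given by the contraction map
\[
d\cP\colon H^1(X,T_X)\longrightarrow\Hom\bigl(H^0(X,\omega_X),H^1(X,\Omega^{n-1}_X)\bigr).
\]
In this paper, \emph{$X$ satisfies the infinitesimal Torelli theorem} means that $\Ker(d\cP)=0$. This implies that the period map of weight $n$ has injective differential, and for curves and surfaces the two conditions are equivalent. Already for surfaces, very ampleness of $\omega_X$ is not a sufficient condition \cite{GZ08}; see also \cite{BC04}.

The oldest counterexamples are double covers. If $X\to Y$ is a double cover branched along a smooth divisor in $|2L|$, the involution acts by $-1$ on the summand
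\[
H^1\bigl(Y,T_Y(-L)\bigr)\subset H^1(X,T_X).
\]
A class in this summand exchanges the two eigenspaces of $H^n(X)$, so it can be detected only through the cohomology of $Y$. For $Y=\PP^1$ there is nothing to detect it with, and adding branch points only enlarges the kernel.

In dimension at least two, one can avoid the difficulty by taking $L$ so positive that $H^1(Y,T_Y(-L))$ vanishes. Cyclic covers were studied by Peters \cite{Pet76}, by Lieberman, Wilsker and Peters \cite{LWP77}, by Konno \cite{Kon85} and by Ivinskis \cite{Ivi93}, for special bases or in large degree. Following Green's work on hypersurfaces \cite{Gre85}, Pardini proved an effective theorem for abelian covers of an arbitrary variety \cite[Section~4]{Par98}. For a double cover of a surface $Y$ with a very ample divisor $H$, it requires among other things that $L-K_Y-4H$ be ample. Below this range, Reider treated the case $L=K_Y$, assuming that $K_Y$ is ample, $q(Y)=0$, $p_g(Y)\ge2$, $K_Y^2\ge5$ and $|K_Y|$ has an integral member \cite{Rei05}.

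In the theorems of Pardini and Reider the branch divisor has to grow with the canonical class of the base. They leave the following question open.

\begin{question}\label{q:uniform}
Does the infinitesimal Torelli theorem hold for a branched cover as soon as the degree of the branch divisor exceeds a bound that does not depend on the base?
\end{question}

We answer it for double covers of surfaces, and for abelian covers of degree at least three in every dimension $n\ge2$.

\subsection{Main results}
Throughout, $Y$ is a smooth connected projective variety of dimension $n\ge2$ and $H$ is a very ample divisor on $Y$.

\begin{theorem}[Corollary~\ref{cor:double}]\label{thm:main1}
Let $Y$ be a surface and $L$ a divisor such that $L-2H$ is nef and big. Then the double cover of $Y$ defined by $L$ and any smooth curve in $|2L|$ satisfies the infinitesimal Torelli theorem.
\end{theorem}

In particular, the theorem holds for every double cover of an embedded smooth surface branched along a smooth hypersurface section of even degree at least six. Degree four is not enough (Remark~\ref{rem:sharp}). Nothing is assumed about $Y$: it may be irregular or non-minimal, and it may itself violate the infinitesimal Torelli theorem.

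Under this hypothesis the space $H^1(Y,T_Y(-L))$ can be arbitrarily large (Remark~\ref{rem:large}). The main point is that the $(1,1)$-classes of $Y$ always suffice to detect it.

\begin{theorem}[Theorem~\ref{thm:Noether}]\label{thm:main2}
Let $Y$ be a surface and $L$ a divisor such that $L-2H$ is nef and big. Then the multiplication map
\[
H^0\bigl(Y,\cO_Y(K_Y+L)\bigr)\otimes H^1(Y,\Omega^1_Y)\longrightarrow H^1\bigl(Y,\Omega^1_Y(K_Y+L)\bigr)
\]
is surjective.
\end{theorem}

This is an analogue of Noether's theorem on the products of holomorphic forms on a curve. The same statement with $L=0$ would be the infinitesimal Torelli theorem for $Y$, which is false in general.

Now let $\pi\colon X\to Y$ be a smooth connected Galois cover with abelian group $G$, and write $\pi_*\cO_X=\bigoplus_\chi\cO_Y(-L_\chi)$, the sum being over the characters of $G$. Let $D_\chi$ be the union of the branch components on whose inertia group $\chi$ is nontrivial. We denote by $\fV$ the space of families $(v_\chi)_{\chi\ne1}$ of global vector fields on $Y$ such that $v_\chi-v_{\chi'}$ is tangent to every common component of $D_\chi$ and $D_{\chi'}$. The constant families form a copy of $H^0(Y,T_Y)$ in $\fV$.

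\begin{theorem}[Theorem~\ref{thm:kernel}]\label{thm:main3}
Assume that $L_\chi-nH$ is nef and big for every $\chi\ne1$, and that $|G|\ge3$ or $n=2$. Then
\[
\Ker(d\cP)\simeq\fV/H^0(Y,T_Y).
\]
\end{theorem}

So a deformation is invisible exactly when it comes from a motion of the branch divisor that is induced by a vector field on each $D_\chi$ separately. The individual branch components are not assumed to be ample, or even nef. The right-hand side is usually zero.

\begin{theorem}[Corollary~\ref{cor:criteria} and Proposition~\ref{prop:exception}]\label{thm:main4}
Keep the hypotheses of Theorem~\ref{thm:main3}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The variety $X$ satisfies the infinitesimal Torelli theorem if $G$ is cyclic, if $h^0(Y,T_Y)\le1$, or if some branch component is tangent to no nonzero vector field on $Y$.
\item If $Y$ is a surface which is not uniruled, then $\Ker(d\cP)\ne0$ if and only if $Y$ is an abelian surface, $G\simeq(\mathbb{Z}/2)^2$, and for each of the three involutions the branch components with that inertia are translates of a single elliptic curve. The kernel is then one-dimensional.
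\end{enumerate}
\end{theorem}

One case of Question~\ref{q:uniform} for abelian covers is not settled here. For double covers in dimension $n\ge3$ we prove that $d\cP$ is injective on the invariant deformations, but we control the anti-invariant ones only under an additional hypothesis (Remark~\ref{rem:higher}).

\subsection{Outline of the proof}
Put $A=K_Y+L$, and let $M$ be the kernel of the evaluation map $H^0(\cO_Y(A))\otimes\cO_Y\to\cO_Y(A)$. If $\cW$ is a vector bundle, a class in $H^1(\cW(-A))$ that is killed by all sections of $\cO_Y(A)$ comes from a morphism $M\to\cW$. Since $M(H)$ is globally generated, there is no such morphism when $H^0(\cW(H))=0$. This is a variant of the criteria of Kii \cite{Kii78}, Lieberman--Wilsker--Peters \cite{LWP77} and Green \cite[Section~4.d]{Gre84}. It applies to all eigensheaves of $\pi_*\Omega^{n-1}_X$ with nontrivial character. When $|G|\ge3$ we combine it with a comparison of several characters, as in \cite[Section~4]{Par98}, and obtain Theorem~\ref{thm:main3}.

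For a double cover of a surface we have to take $\cW=\Omega^1_Y$, and $\Omega^1_Y(H)$ may have many sections. A nonzero class in the kernel gives a quotient of $M$ of rank two whose determinant is at most $A-L$. Its determinant defines a Koszul class, as in the construction of Green and Lazarsfeld \cite[Appendix]{Gre84}; Reider uses such a class to study the Torelli problem in \cite{Rei18}. The new step is an iteration. We show that the Koszul class vanishes, and that its vanishing produces a quotient of $M$ of rank three whose determinant is at most $A-2L$. The argument then applies to the new quotient. The gap between $A$ and the determinant roughly doubles at each step, while the positivity needed to continue grows only linearly with the rank. So the process never stops, which contradicts the finiteness of the rank of $M$.

\subsection{Organization}
Section~\ref{sec:prelim} collects the vanishing theorems and the facts on syzygies that we need. Theorem~\ref{thm:main2} is proved in Section~\ref{sec:Noether}. Section~\ref{sec:covers} treats abelian covers and contains the proofs of Theorems~\ref{thm:main1}, \ref{thm:main3} and~\ref{thm:main4}. All varieties are complex, and cohomology is taken on $Y$ unless another space is indicated.

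\section{Adjoint line bundles and their syzygies}\label{sec:prelim}

\subsection{Vanishing theorems and global generation}
We use the following standard results.

\begin{theorem}\label{thm:vanishing}
Let $Z$ be a smooth projective variety.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(Kawamata--Viehweg, \cite[Theorem~4.3.1]{Laz04})} If $B$ is a nef and big divisor, then $H^i(Z,\cO_Z(K_Z+B))=0$ for $i>0$.
\item \textup{(\cite[Theorem~5.1]{Sak84})} If $Z$ is a surface, the same holds when $B$ is the round-up of a nef and big $\QQ$-divisor, with no condition on the fractional part.
\item \textup{(\cite{Nor78}, \cite[Section~6]{EV92})} If $D$ is a simple normal crossing divisor and $B$ is ample, then $H^0(Z,\Omega^p_Z(\log D)(-B))=0$ for $p<\dim Z$.
\end{enumerate}
\end{theorem}

Let $Y\subset\PP$ be the embedding given by $|H|$, and let $\cN$ be its normal bundle.

\begin{lemma}\label{lem:gg}
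The bundles $\Omega^1_Y(2H)$, $\cO_Y(K_Y+(n+1)H)$ and $\cN^\vee(K_Y+(n+2)H)$ are globally generated. In particular, $T_Y$ is a subbundle of a direct sum of copies of $\cO_Y(2H)$.
\end{lemma}

\begin{proof}
The first bundle is a quotient of $\Omega^1_\PP(2)$. The bundle $\cN(-H)$ is a quotient of $T_\PP(-1)$, so it is globally generated. If $e$ is its rank, the other two bundles are $\wedge^e(\cN(-H))$ and $\wedge^{e-1}(\cN(-H))$, the latter being zero when $e=0$.
\end{proof}

\subsection{Linear presentations}
Let $L$ be a divisor such that $L-nH$ is nef and big. Put $A=K_Y+L$ and $V=H^0(\cO_Y(A))$. By Theorem~\ref{thm:vanishing}(1) we have $H^i(\cO_Y(A-iH))=0$ for $i>0$, so $\cO_Y(A)$ is a $0$-regular sheaf on $\PP$. It is therefore globally generated, and we define the vector bundle $M$ by
\begin{equation}\label{eq:M}
0\longrightarrow M\longrightarrow V\otimes\cO_Y\longrightarrow\cO_Y(A)\longrightarrow0.
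\end{equation}

\begin{lemma}\label{lem:presentation}
There are exact sequences
\begin{gather*}
0\longrightarrow\cR\longrightarrow\cO_Y(-H)^{\oplus b_1}\longrightarrow M\longrightarrow0,\\
\cO_Y(-2H)^{\oplus b_2}\longrightarrow\cR\longrightarrow\cN^\vee(A)\longrightarrow0.
\end{gather*}
\end{lemma}

\begin{proof}
A $0$-regular sheaf on $\PP$ has a linear resolution \cite[Section~1.8]{Laz04}. So the kernel $\cK$ of $V\otimes\cO_\PP\to\cO_Y(A)$ has a presentation
\[
\cO_\PP(-2)^{\oplus b_2}\longrightarrow\cO_\PP(-1)^{\oplus b_1}\longrightarrow\cK\longrightarrow0,
\]
which stays exact on $Y$. The map $\cK|_Y\to M$ is surjective, with kernel $\mathcal{T}or_1^{\cO_\PP}(\cO_Y(A),\cO_Y)\simeq\cN^\vee(A)$. Both sequences follow.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\cW$ be a vector bundle with $H^0(\cW(H))=0$. Then the multiplication map $H^1(\cW(-A))\to\Hom(V,H^1(\cW))$ is injective.
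\end{lemma}

\begin{proof}
Applying $\Hom(-,\cW)$ to \eqref{eq:M} shows that the kernel is a quotient of $\Hom(M,\cW)$. By Lemma~\ref{lem:presentation}, this space embeds in $H^0(\cW(H))^{\oplus b_1}=0$.
\end{proof}

\section{A Noether theorem for adjoint line bundles on surfaces}\label{sec:Noether}

In this section $Y$ is a surface, $L-2H$ is nef and big, and $A$, $V$, $M$ are as in \eqref{eq:M}. Since $\Omega^1_Y\simeq T_Y(K_Y)$, Theorem~\ref{thm:main2} is the Serre dual of the following statement.

\begin{theorem}\label{thm:Noether}
The contraction map $H^1(T_Y(-L))\to\Hom(V,H^1(\Omega^1_Y))$ is injective.
\end{theorem}

\subsection{Two vanishing lemmas}
The first lemma is a vanishing theorem of the type proved by Ein and Lazarsfeld \cite{EL93}. We need it for round-ups, so we give a proof.

\begin{lemma}\label{lem:Koszul}
Let $B$ be the round-up of a nef and big $\QQ$-divisor, and let $r\ge2$. Then
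\[
\Ext^1\bigl(\wedge^{r-1}M,\cO_Y(-B-rH)\bigr)=0.
\]
\end{lemma}

\begin{proof}
The bundle $\wedge^{r-1}M$ is a direct summand of $M^{\otimes(r-1)}$. By Serre duality it is enough to show that
\[
H^1\bigl(M^{\otimes(r-1)}(K_Y+B+rH)\bigr)=0.
\]
Take the $(r-1)$-st tensor power of the surjection $\cO_Y(-H)^{\oplus b_1}\to M$ and twist it by $K_Y+B+rH$. The source becomes a sum of copies of $\cO_Y(K_Y+B+H)$, which has no $H^1$ by Theorem~\ref{thm:vanishing}(2). The kernel is a quotient of a sum of copies of $\cR(K_Y+B+2H)$. As $H^2$ is right exact on a surface, it remains to see that $H^2(\cR(K_Y+B+2H))=0$.

By Lemma~\ref{lem:presentation}, this follows from the vanishing of $H^2$ for $\cO_Y(K_Y+B)$ and for
\[
\cN^\vee(A+K_Y+B+2H)=\cN^\vee(K_Y+4H)\otimes\cO_Y(K_Y+B+L-2H).
\]
The second sheaf is a quotient of a sum of copies of $\cO_Y(K_Y+B+L-2H)$, by Lemma~\ref{lem:gg}. Both vanishings now follow from Serre duality, because $B$ and $B+L-2H$ are big.
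\end{proof}

The second lemma allows us to ignore poles along a contractible curve.

\begin{lemma}\label{lem:poles}
Let $Z$ be an effective divisor which is zero or whose components have negative definite intersection matrix. Then $H^1(T_Y(-L))\to H^1(T_Y(Z-L))$ is injective.
\end{lemma}

\begin{proof}
If $Z\ne0$, then $Z^2<0$, so $Z$ has a component $\Gamma$ with $Z\cdot\Gamma<0$. By Lemma~\ref{lem:gg}, the bundle $T_Y(Z-L)|_\Gamma$ embeds in a sum of copies of $\cO_\Gamma(Z-L+2H)$. This line bundle has negative degree, since $L-2H$ is nef. Hence $H^0(\Gamma,T_Y(Z-L)|_\Gamma)=0$, and
\[
H^1\bigl(T_Y(Z-\Gamma-L)\bigr)\longrightarrow H^1\bigl(T_Y(Z-L)\bigr)
\]
is injective. We conclude by induction on the sum of the coefficients of $Z$.
\end{proof}

\subsection{The quotient attached to a class in the kernel}
Suppose, for a contradiction, that
\[
0\ne\eta\in H^1(T_Y(-L))=\Ext^1(\cO_Y(A),\Omega^1_Y)
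\]
is killed by $V$. Let
\begin{equation}\label{eq:ext}
0\longrightarrow\Omega^1_Y\longrightarrow\cF\longrightarrow\cO_Y(A)\longrightarrow0
\end{equation}
be the corresponding extension. Its connecting map $V\to H^1(\Omega^1_Y)$ is zero, so the evaluation map lifts to a morphism $s\colon V\otimes\cO_Y\to\cF$. Let $s_M\colon M\to\Omega^1_Y$ be the restriction of $s$. Then \eqref{eq:ext} is the push-out of \eqref{eq:M} along $s_M$.

\begin{lemma}\label{lem:ranktwo}
The image of $s_M$ has rank two.
\end{lemma}

\begin{proof}
Since $\eta\ne0$, we have $s_M\ne0$. Suppose that the image has rank one, and let $\cO_Y(Q)\subset\Omega^1_Y$ be its saturation. The quotient $\Omega^1_Y/\cO_Y(Q)$ agrees with $\cO_Y(K_Y-Q)$ outside a finite set. By Lemma~\ref{lem:gg}, the linear system $|K_Y-Q+2H|$ has finite base locus, so $K_Y-Q+2H$ is nef. Therefore
\[
A-Q=(K_Y-Q+2H)+(L-2H)
\]
is nef and big, and $\Ext^1(\cO_Y(A),\cO_Y(Q))=0$ by Theorem~\ref{thm:vanishing}(1). But $\eta$ comes from this group, a contradiction.
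\end{proof}

For $r\ge2$ we put
\[
P_r=2^{r-2}(L-H)+(r-1)H.
\]
These divisors satisfy
\begin{equation}\label{eq:recursion}
P_2=L,\qquad P_{r+1}=2P_r-(r-2)H,
\end{equation}
and the divisor
\begin{equation}\label{eq:nef}
P_r-rH=(2^{r-2}-1)(L-H)+(L-2H)
\end{equation}
is nef and big. For a torsion-free sheaf $\cE$ of rank $r$, we write $\det\cE=(\wedge^r\cE)^{\vee\vee}$, and $c_1(\cE)$ for the divisor class of this line bundle.

\begin{definition}\label{def:admissible}
A subsheaf $\cS\subset M$ is \emph{admissible of corank $r\ge2$} if $s(\cS)=0$, the quotient $\cE=M/\cS$ is torsion-free of rank $r$, and
\begin{equation}\label{eq:admissible}
A-c_1(\cE)\sim P_r+\Delta
\end{equation}
for some divisor $\Delta\ge0$.
\end{definition}

By Lemma~\ref{lem:ranktwo}, the sheaf $M/\Ker(s_M)$ is a subsheaf of full rank in $\Omega^1_Y$. Its first Chern class is therefore $K_Y-\Delta$ with $\Delta\ge0$, and so $\Ker(s_M)$ is admissible of corank two.

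\subsection{The descent}

\begin{proposition}\label{prop:descent}
Every admissible subsheaf of corank $r$ contains an admissible subsheaf of corank $r+1$.
\end{proposition}

\begin{proof}
Let $\cS$, $\cE$ and $\Delta$ be as in Definition~\ref{def:admissible}.

\emph{Step 1: removing the negative part of $\Delta$.} The divisor $P_r-rH+\Delta$ is big by \eqref{eq:nef}. Let
\[
P_r-rH+\Delta=\Pi+\Theta
\]
be its Zariski decomposition \cite[Theorem~2.3.19]{Laz04}. Thus $\Pi$ is a nef $\QQ$-divisor, and $\Theta\ge0$ is a $\QQ$-divisor whose components are orthogonal to $\Pi$ and have negative definite intersection matrix.

We claim that $\Theta\le\Delta$. Write $\Theta-\Delta=E_+-E_-$, where $E_+,E_-\ge0$ have no common component. Then $E_+\le\Theta$, and
\[
0\le(P_r-rH)\cdot E_+=(\Pi+E_+-E_-)\cdot E_+\le E_+^2,
\]
which forces $E_+=0$. In particular $\Pi=(P_r-rH)+(\Delta-\Theta)$ is big. Put
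\[
Z=\lfloor\Theta\rfloor,\qquad P=P_r+\Delta-Z.
\]
Then $0\le Z\le\Delta$, and $P-rH=\lceil\Pi\rceil$. Moreover $(\det\cE)(Z)\simeq\cO_Y(A-P)$ by \eqref{eq:admissible}.

\emph{Step 2: extending the determinant.} For every $k\ge1$, the sequence \eqref{eq:M} gives an exact sequence
\begin{equation}\label{eq:wedge}
0\longrightarrow\wedge^kM\longrightarrow\wedge^kV\otimes\cO_Y\longrightarrow(\wedge^{k-1}M)(A)\longrightarrow0.
\end{equation}
Consider the composite
\[
\delta\colon\wedge^rM\longrightarrow\det\cE\hookrightarrow(\det\cE)(Z)\simeq\cO_Y(A-P).
\]
By \eqref{eq:wedge} with $k=r$, the obstruction to extending $\delta$ to $\wedge^rV\otimes\cO_Y$ lies in $\Ext^1(\wedge^{r-1}M,\cO_Y(-P))$. This group is zero by Lemma~\ref{lem:Koszul}, applied with $B=\lceil\Pi\rceil$. We choose an extension
\[
\tilde\delta\colon\wedge^rV\otimes\cO_Y\longrightarrow\cO_Y(A-P).
\]
The map $\cS\otimes\wedge^{r-1}V\to\cO_Y(A-P)$ given by $x\otimes w\mapsto\tilde\delta(x\wedge w)$ vanishes on $\cS\otimes\wedge^{r-1}M$, because $\cS$ maps to zero in $\cE$. By \eqref{eq:wedge} with $k=r-1$, it induces a morphism
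\[
\tau\colon\cS\otimes\wedge^{r-2}M\longrightarrow\cO_Y(-P).
\]

\emph{Step 3: $\tau$ is not zero.} Put $\cF'=(V\otimes\cO_Y)/\cS$. This is an extension of $\cO_Y(A)$ by $\cE$. Since $s(\cS)=0$, the map $s$ induces a morphism $\cF'\to\cF$ compatible with the projections to $\cO_Y(A)$. Let $U\subset Y$ be the open set on which $\cE$ is locally free; its complement is finite.

Suppose that $\tau=0$. Then $\tilde\delta$ vanishes on $\cS\wedge(\wedge^{r-1}V)$, so it factors through $\wedge^r\cF'$. On $U$ the sheaf $\cF'$ is locally free of rank $r+1$ with determinant $(\det\cE)(A)$, and the wedge product gives an isomorphism
\[
\mathcal{H}om\bigl(\wedge^r\cF',(\det\cE)(Z)\bigr)\simeq\cF'(Z-A).
\]
Under this isomorphism, restriction to $\wedge^r\cE$ corresponds to the projection $\cF'(Z-A)\to\cO_Y(Z)$. The restriction of $\tilde\delta$ to $\wedge^r\cE$ is the canonical section of $\cO_Y(Z)$. So $\tilde\delta$ defines, over $U$, a morphism $\cO_Y(A-Z)\to\cF'$ lifting the inclusion $\cO_Y(A-Z)\subset\cO_Y(A)$.

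The composite $\cO_Y(A-Z)\to\cF'\to\cF$ extends from $U$ to $Y$, because $\cF$ is locally free. Hence $\eta$ maps to zero in
\[
\Ext^1\bigl(\cO_Y(A-Z),\Omega^1_Y\bigr)=H^1\bigl(T_Y(Z-L)\bigr).
\]
This contradicts Lemma~\ref{lem:poles}.

\emph{Step 4: the new subsheaf.} By Lemma~\ref{lem:presentation}, the bundle $\wedge^{r-2}M$ is a quotient of a sum of copies of $\cO_Y(-(r-2)H)$. Since $\tau\ne0$, one of these copies gives a nonzero morphism
\[
u\colon\cS\longrightarrow\cO_Y\bigl((r-2)H-P\bigr).
\]
Its image is torsion-free of rank one, with first Chern class $(r-2)H-P-\Delta'$ for some $\Delta'\ge0$. Put $\cS'=\Ker(u)$. Then $s(\cS')=0$, and $M/\cS'$ is an extension of $\cE$ by $\im(u)$, so it is torsion-free of rank $r+1$. Finally, by \eqref{eq:recursion},
\[
A-c_1(M/\cS')\sim(P_r+\Delta)+P-(r-2)H+\Delta'=P_{r+1}+(2\Delta-Z+\Delta').
\]
The divisor $2\Delta-Z+\Delta'$ is effective by Step~1, so $\cS'$ is admissible.
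\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Noether}]
If the kernel contains a class $\eta\ne0$, there is an admissible subsheaf of corank two. By Proposition~\ref{prop:descent} there is one of every corank $r\ge2$. This is impossible for $r$ larger than the rank of $M$.
\end{proof}

\begin{remark}\label{rem:large}
Let $Y\subset\PP^3$ be a smooth surface of degree $d$, and let $L=3H$. The normal sequence embeds $H^0(\cO_Y(d-3))$ in $H^1(T_Y(-L))$, so the dimension of the latter is unbounded. For the double cover $\{f=0,\ w^2=g\}$, these classes are the deformations that replace $f$ by $f+\epsilon wh$.
\end{remark}

\section{Abelian covers}\label{sec:covers}

\subsection{Set-up and eigensheaves}
Let $\pi\colon X\to Y$ be a finite Galois cover with nontrivial abelian group $G$, where $X$ is smooth and connected and $\dim Y=n\ge2$. We recall its structure from \cite{Par91} and \cite[Section~1]{Par98}.

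The branch divisor $D=\sum_kD_k$ has simple normal crossings. The inertia group $G_k$ of the irreducible component $D_k$ is cyclic, of order $m_k\ge2$. The stabilizer of a point $x\in X$ is the direct product of the groups $G_k$ with $\pi(x)\in D_k$. Near $x$ there are analytic coordinates in which $\pi$ is given by $y_k=z_k^{m_k}$, with $D_k=\{y_k=0\}$, and $G_k$ acts on $z_k$ by a faithful character $\varepsilon_k$ and fixes the other coordinates. For a character $\chi$ of $G$ we define integers $a_k(\chi)$ and $b_k(\chi)$ by
\[
\chi|_{G_k}=\varepsilon_k^{a_k(\chi)}=\varepsilon_k^{b_k(\chi)},\qquad0\le a_k(\chi)\le m_k-1,\qquad1\le b_k(\chi)\le m_k.
\]
For a coordinate that does not define a branch component we put $m_k=1$, $a_k=0$ and $b_k=1$. Set
\[
D_\chi=\sum_{a_k(\chi)\ne0}D_k,\qquad D^\chi=\sum_{a_k(\chi)\le m_k-2}D_k.
\]

The $\chi$-eigensheaf of $\pi_*\cO_X$ is $\cO_Y(-L_\chi)$, with local generator $z^{a(\chi)}=\prod_kz_k^{a_k(\chi)}$, and $L_\chi$ is numerically equivalent to $\sum_k\frac{a_k(\chi)}{m_k}D_k$. The $\chi$-eigensheaves of $\pi_*T_X$, $\pi_*\Omega^{n-1}_X$ and $\pi_*\omega_X$ are respectively
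\begin{equation}\label{eq:eigen}
\cT_\chi=T_Y(-\log D^\chi)(-L_\chi),\qquad\cW_\chi=\Omega^{n-1}_Y(\log D_\chi)(-L_\chi),\qquad\cO_Y(A_\chi),
\end{equation}
where $A_\chi=K_Y+L_{\chi^{-1}}$. The map $d\cP$ is induced by the contractions $\cT_\psi(A_\chi)\to\cW_{\psi\chi}$. It is $G$-equivariant, so its kernel is the direct sum of its intersections with the spaces $H^1(\cT_\psi)$.

For the rest of the paper we assume that
\begin{equation}\label{eq:positivity}
L_\chi-nH\ \text{ is nef and big for every }\chi\ne1.
\end{equation}
Then $L_\chi-H$ is ample, and Theorem~\ref{thm:vanishing}(3) gives
\begin{equation}\label{eq:noforms}
H^0(\cW_\chi(H))=0\qquad(\chi\ne1).
\end{equation}
Moreover $D_\chi\ne0$ for $\chi\ne1$, so the inertia groups generate $G$.

\subsection{Contraction with one eigenspace}
For two characters $\psi$ and $\chi$, put
\[
D^{\psi,\chi}=\sum_{a_k(\psi)+b_k(\chi)<m_k}D_k,\qquad\cT_{\psi,\chi}=T_Y(-\log D^{\psi,\chi})(-L_\psi).
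\]
Since $D^{\psi,\chi}\le D^\psi$, we have $\cT_\psi\subset\cT_{\psi,\chi}\subset T_Y(-L_\psi)$. Let $C$ be the set of indices $l$ with $a_l(\psi)+b_l(\chi)>m_l$. This sum is less than $2m_l$, so $D_l$ is a component of $D_{\psi\chi}$ for $l\in C$.

\begin{lemma}\label{lem:residue}
Contraction and residues give an exact sequence
\[
0\longrightarrow\cT_{\psi,\chi}(A_\chi)\longrightarrow\cW_{\psi\chi}\longrightarrow\bigoplus_{l\in C}\Omega^{n-2}_{D_l}\bigl(\log(D_{\psi\chi}-D_l)|_{D_l}\bigr)(-L_{\psi\chi}).
\]
\end{lemma}

\begin{proof}
We compute in the coordinates above, writing $a=a(\psi)$, $b=b(\chi)$ and $\theta_k=\bigwedge_{l\ne k}dz_l/z_l$. The sheaf $\cW_{\psi\chi}$ has the basis $w_k=z^{e(k)}\theta_k$, for $1\le k\le n$. Here $e(k)_l$ is congruent to $a_l+b_l$ modulo $m_l$, and it lies in $[1,m_l]$ for $l\ne k$ and in $[0,m_k-1]$ for $l=k$.

The sheaf $\cO_Y(A_\chi)$ is generated by $z^b\bigwedge_ldz_l/z_l$. The $k$-th element of a basis of $\cT_{\psi,\chi}$ is $z^az_k\partial_{z_k}$ if $a_k+b_k<m_k$, and $y_k^{-1}z^az_k\partial_{z_k}$ otherwise. Contracting this element with the generator of $\cO_Y(A_\chi)$ gives
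\[
\pm\Bigl(\prod_{l\in C,\ l\ne k}y_l\Bigr)w_k.
\]
So contraction is injective, and its image consists of the sums $\sum_kf_kw_k$ such that $y_l$ divides $f_k$ whenever $l\in C$ and $k\ne l$. For $l\in C$, the residue of $w_l$ along $D_l$ is zero, and the residues of the other $w_k$ form a basis of the $l$-th summand of the last term. The image of contraction is therefore the kernel of the residue map.
\end{proof}

\begin{proposition}\label{prop:onechar}
Suppose that $\chi\ne1$ and $\psi\chi\ne1$. A class $\xi\in H^1(\cT_\psi)$ annihilates $H^0(\cO_Y(A_\chi))$ if and only if its image in $H^1(\cT_{\psi,\chi})$ is zero.
\end{proposition}

\begin{proof}
Put $\cW=\cT_{\psi,\chi}(A_\chi)$. The action of $\xi$ is its image under the composite
\[
H^1(\cT_\psi)\to H^1(\cT_{\psi,\chi})\to\Hom\bigl(H^0(\cO_Y(A_\chi)),H^1(\cW)\bigr)\to\Hom\bigl(H^0(\cO_Y(A_\chi)),H^1(\cW_{\psi\chi})\bigr).
\]
Since $\cW\subset\cW_{\psi\chi}$, we have $H^0(\cW(H))=0$ by \eqref{eq:noforms}. So the second arrow is injective by Lemma~\ref{lem:criterion}, applied with $L=L_{\chi^{-1}}$.

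The last term in Lemma~\ref{lem:residue} has no sections, by Theorem~\ref{thm:vanishing}(3) on the varieties $D_l$, which have dimension $n-1$. Hence $\cW_{\psi\chi}/\cW$ has no sections, and the third arrow is injective as well.
\end{proof}

\subsection{The kernel of the infinitesimal period map}

\begin{proposition}\label{prop:noninvariant}
If $|G|\ge3$ or $n=2$, then $d\cP$ is injective on $H^1(\cT_\psi)$ for every $\psi\ne1$.
\end{proposition}

\begin{proof}
Suppose first that $|G|=2$ and $n=2$. Then $\cT_\psi=T_Y(-L_\psi)$ and $A_\psi=K_Y+L_\psi$, and the contraction $\cT_\psi(A_\psi)\to\cW_1=\Omega^1_Y$ is the natural isomorphism. The assertion is Theorem~\ref{thm:Noether}.

Now let $|G|\ge3$, and let $\xi\in H^1(\cT_\psi)$ lie in the kernel. There is a character different from $1$ and $\psi^{-1}$, so $\xi$ maps to zero in $H^1(T_Y(-L_\psi))$ by Proposition~\ref{prop:onechar}. Hence $\xi$ is the coboundary of a section $(\nu_k)$ of the last term of
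\[
0\longrightarrow\cT_\psi\longrightarrow T_Y(-L_\psi)\longrightarrow\bigoplus_{D_k\le D^\psi}\cO_{D_k}(D_k-L_\psi)\longrightarrow0.
\]
Fix a component $D_k$ of $D^\psi$, so that $a_k(\psi)\le m_k-2$. Choose a character $\chi$ of $G$ extending $\varepsilon_k$. Then $b_k(\chi)=1$, so $\chi$ and $\psi\chi$ are nontrivial on $G_k$, and $D_k$ is a component of $D^{\psi,\chi}$.

By Proposition~\ref{prop:onechar}, $\xi$ maps to zero in $H^1(\cT_{\psi,\chi})$. This means that the sections $\nu_l$ with $D_l\le D^{\psi,\chi}$ are induced by a global section of $T_Y(-L_\psi)$. By Lemma~\ref{lem:gg} this bundle has no nonzero section, since $L_\psi-2H$ is big. Thus $\nu_k=0$ for every $k$, and $\xi=0$.
\end{proof}

We turn to the invariant deformations $H^1(\cT_1)=H^1(T_Y(-\log D))$. Let
\[
\partial\colon\bigoplus_kH^0\bigl(D_k,\cO_{D_k}(D_k)\bigr)\longrightarrow H^1\bigl(T_Y(-\log D)\bigr)
\]
be the connecting map of the sequence $0\to T_Y(-\log D)\to T_Y\to\bigoplus_k\cO_{D_k}(D_k)\to0$. A family $(v_\chi)\in\fV$ determines a normal field $\nu=(\nu_k)$: we take for $\nu_k$ the normal component of $v_\chi$ along $D_k$, for any $\chi$ with $D_k\le D_\chi$. By the definition of $\fV$, this does not depend on the choice of $\chi$.

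\begin{proposition}\label{prop:invariant}
For every $G$ and every $n\ge2$, the map $(v_\chi)\mapsto\partial\nu$ identifies $\fV/H^0(T_Y)$ with $\Ker(d\cP)\cap H^1(T_Y(-\log D))$.
\end{proposition}

\begin{proof}
We have $\cT_{1,\chi}=T_Y(-\log D_\chi)$. By Proposition~\ref{prop:onechar}, an invariant class $\xi$ annihilates all the spaces $H^0(\cO_Y(A_\chi))$ with $\chi\ne1$ if and only if it maps to zero in all the spaces $H^1(T_Y(-\log D_\chi))$ with $\chi\ne1$. In that case it maps to zero in $H^1(T_Y)$, so it annihilates $H^0(\omega_Y)$ too, and it has the form $\partial\nu$.

The class $\partial\nu$ maps to zero in $H^1(T_Y(-\log D_\chi))$ exactly when some vector field $v_\chi$ induces $\nu$ on the components of $D_\chi$. So the image of $\fV$ is the invariant part of $\Ker(d\cP)$.

It remains to find the kernel of $(v_\chi)\mapsto\partial\nu$. For $\chi\ne1$ we have $T_Y(-\log D_\chi)\simeq\cW_\chi(-A_\chi)$. As $\cO_Y(A_\chi)$ is globally generated, \eqref{eq:noforms} gives $H^0(T_Y(-\log D_\chi))=0$. Now $\partial\nu=0$ if and only if a single vector field $v$ induces $\nu$. Then $v_\chi-v$ is tangent to $D_\chi$, so $v_\chi=v$ for every $\chi$.
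\end{proof}

Together, Propositions~\ref{prop:noninvariant} and~\ref{prop:invariant} prove Theorem~\ref{thm:main3}.

\begin{theorem}\label{thm:kernel}
Assume \eqref{eq:positivity}, and that $|G|\ge3$ or $n=2$. Then $\Ker(d\cP)\simeq\fV/H^0(T_Y)$.\qed
\end{theorem}

\subsection{Criteria for injectivity and the exceptional covers}
For a character to be trivial on $G_k$ is a condition defining a proper subgroup of the character group. A group is not the union of two proper subgroups, so
\begin{equation}\label{eq:pairs}
\text{any two branch components lie in a common divisor }D_\chi.
\end{equation}

\begin{lemma}\label{lem:circuit}
Let $(v_\chi)\in\fV$ be a nonconstant family, with normal field $\nu$. Then there are branch components $D_1,\dots,D_t$, with $t\ge3$, and vector fields $u_1,\dots,u_t$ on $Y$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item No character is nontrivial on all of $G_1,\dots,G_t$.
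\item For $1\le i,k\le t$, the field $u_i$ induces $\nu_k$ on $D_k$ if and only if $k\ne i$.
\end{enumerate}
In particular $u_1-u_3$ and $u_2-u_3$ are linearly independent.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:invariant}, no vector field induces $\nu$ on all of $D$. Choose a minimal set of components $D_1,\dots,D_t$ on which $\nu$ is not induced by a vector field. This set is contained in no $D_\chi$, which gives (1), and $t\ge3$ by \eqref{eq:pairs}. Minimality gives (2). Finally, $u_1-u_3$ is tangent to $D_2$ but not to $D_1$, whereas $u_2-u_3$ is tangent to $D_1$ but not to $D_2$.
\end{proof}

\begin{corollary}\label{cor:criteria}
Assume \eqref{eq:positivity}. Then $\fV=H^0(T_Y)$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is cyclic;
\item $h^0(T_Y)\le1$;
\item some component $D_k$ is tangent to no nonzero vector field on $Y$, for instance because $K_Y+D_k$ is ample.
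\end{enumerate}
If moreover $|G|\ge3$ or $n=2$, then $X$ satisfies the infinitesimal Torelli theorem.
\end{corollary}

\begin{proof}
Cases (a) and (b) follow from Lemma~\ref{lem:circuit}, since a faithful character is nontrivial on every inertia group. In case (c), let $(v_\chi)\in\fV$. The fields $v_\chi$ with $D_k\le D_\chi$ are all equal, and by \eqref{eq:pairs} their common value induces $\nu$ on every component. So the family is constant by Proposition~\ref{prop:invariant}. If $K_Y+D_k$ is ample, then $T_Y(-\log D_k)\simeq\Omega^{n-1}_Y(\log D_k)(-K_Y-D_k)$ has no sections, by Theorem~\ref{thm:vanishing}(3). The last assertion follows from Theorem~\ref{thm:kernel}.
\end{proof}

The case $n=2$, $G=\mathbb{Z}/2$ is Theorem~\ref{thm:main1}.

\begin{corollary}\label{cor:double}
Let $Y$ be a surface and $L$ a divisor such that $L-2H$ is nef and big. The double cover defined by $L$ and a smooth curve in $|2L|$ satisfies the infinitesimal Torelli theorem.\qed
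\end{corollary}

For covers branched along hypersurface sections, the answer to Question~\ref{q:uniform} takes the following form.

\begin{corollary}\label{cor:degrees}
Let $X\to Y$ be a smooth abelian cover whose group is generated by the inertia groups, with $|G|\ge3$ or $n=2$. If $D_k\in|d_kH|$ with $d_k>nm_k$ for every $k$, then $X$ satisfies the infinitesimal Torelli theorem.
\end{corollary}

\begin{proof}
For $\chi\ne1$, the divisor $L_\chi$ is numerically equivalent to $(\sum_ka_k(\chi)d_k/m_k)H$, and the coefficient exceeds $n$. So \eqref{eq:positivity} holds. Since $d_k>n+1$, the divisor $K_Y+D_k$ is ample by Lemma~\ref{lem:gg}, and Corollary~\ref{cor:criteria}(c) applies.
\end{proof}

Without a condition on the branch components, exceptions do occur.

\begin{proposition}\label{prop:exception}
Let $Y$ be a surface which is not uniruled, and assume \eqref{eq:positivity}. Then $\Ker(d\cP)\ne0$ if and only if $Y$ is an abelian surface, $G\simeq(\mathbb{Z}/2)^2$, and there are elliptic curves $E_1,E_2,E_3\subset Y$ such that the branch components whose inertia group is the $i$-th subgroup of order two are translates of $E_i$. In this case $\Ker(d\cP)$ is one-dimensional.
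\end{proposition}

\begin{proof}
Suppose that $\Ker(d\cP)\ne0$, and use the notation of Lemma~\ref{lem:circuit}. As $Y$ is not uniruled, $\Aut^0(Y)$ is an abelian variety. It has dimension at least two and acts with finite stabilizers, so $Y$ is an abelian surface.

A curve on $Y$ tangent to a nonzero vector field is a translate of an elliptic curve, and it determines that field up to a scalar. Hence $t=3$, since $D_4$ would be tangent to both $u_1-u_3$ and $u_2-u_3$. By Lemma~\ref{lem:circuit}(2), the curves $D_1,D_2,D_3$ are translates of three distinct elliptic curves $E_1,E_2,E_3$. They meet pairwise, so $G_i\cap G_j=1$ for $i\ne j$.

Every character nontrivial on $G_1$ and $G_2$ is trivial on $G_3$. Counting characters gives
\[
\Bigl(1-\frac1{m_1}\Bigr)\Bigl(1-\frac1{m_2}\Bigr)\le\Bigl(1-\frac1{m_1}\Bigr)\frac1{m_3}.
\]
So $m_2=m_3=2$, and $m_1=2$ by symmetry. By Lemma~\ref{lem:circuit}(1), the three involutions are not independent, so they generate a subgroup $G'\simeq(\mathbb{Z}/2)^2$.

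Let $\{i,j,k\}=\{1,2,3\}$. If $\chi$ is nontrivial on $G_i$ and $G_j$, then $v_\chi-u_k$ is tangent to $D_i$ and $D_j$, so $v_\chi=u_k$. Let $D_l$ be any branch component. If $G_l\not\subset G'$, every character of $G'$ extends to a character of $G$ that is nontrivial on $G_l$. Then $u_1,u_2,u_3$ all induce $\nu_l$, so $D_l$ is tangent to two independent vector fields, which is impossible. Thus $G_l=G_i$ for some $i$, and $G=G'$. The fields $u_j$ and $u_k$ both induce $\nu_l$, so $D_l$ is tangent to $u_j-u_k$ and is a translate of $E_i$.

Conversely, consider a cover of this form. By \eqref{eq:positivity} each $D_\chi$ with $\chi\ne1$ is ample, so all three inertia groups occur and the curves $E_i$ have distinct directions. Then $\fV$ is the space of triples $(v_1,v_2,v_3)$ such that $v_j-v_k$ is tangent to $E_i$ whenever $\{i,j,k\}=\{1,2,3\}$. Its quotient by the constant triples is the kernel of the sum map $\bigoplus_i\operatorname{Lie}(E_i)\to\operatorname{Lie}(Y)$, which has dimension one.
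\end{proof}

\begin{remark}
Such covers exist with arbitrarily positive $L_\chi$. Let $(E,o)$ be an elliptic curve and $Y=E\times E$, and let $p_1,p_2,p_3\colon Y\to E$ be the two projections and the sum. Take as branch divisors the pullbacks $p_i^*\Sigma_i$ of three general divisors $\Sigma_i\in|2a\cdot o|$, with $L_k=a(p_i^*o+p_j^*o)$. For large $a$ the condition \eqref{eq:positivity} holds. These surfaces are fibres of the map to $E$, induced by the sum, from the threefold of Ein and Lazarsfeld \cite[Example~1.13]{EL97}.
\end{remark}

\begin{remark}\label{rem:sharp}
The bound in Corollary~\ref{cor:double} is optimal. For $Y=\PP^2$ and $L=2H$, the double cover is a del Pezzo surface of degree two. It has six moduli and no holomorphic two-forms.
\end{remark}

\begin{remark}\label{rem:higher}
Let $X\to Y$ be a smooth double cover with $n\ge3$ and $L-nH$ nef and big. Proposition~\ref{prop:invariant} and Corollary~\ref{cor:criteria}(a) give $\Ker(d\cP)\subset H^1(T_Y(-L))$. By Lemma~\ref{lem:criterion}, the kernel is zero if $H^0(\Omega^{n-1}_Y(H))=0$. We do not know whether this last hypothesis can be dropped. The descent of Section~\ref{sec:Noether} starts from the positivity of
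\[
A-c_1(\Omega^{n-1}_Y)=L-(n-2)K_Y,
\]
and this divisor is independent of $K_Y$ only for surfaces.
\end{remark}

\begin{thebibliography}{LWP77}

\bibitem[BC04]{BC04}
I.~Bauer and F.~Catanese, \emph{Symmetry and variation of Hodge structures}, Asian J. Math. \textbf{8} (2004), 363--390.

\bibitem[EL93]{EL93}
L.~Ein and R.~Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

\bibitem[EL97]{EL97}
L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on Vanishing Theorems}, DMV Seminar \textbf{20}, Birkh\"auser, Basel, 1992.

\bibitem[GZ08]{GZ08}
U.~Garra and F.~Zucconi, \emph{Very ampleness and the infinitesimal Torelli problem}, Math. Z. \textbf{260} (2008), 31--46.

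\bibitem[Gre84]{Gre84}
M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, with an appendix by M.~Green and R.~Lazarsfeld, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem[Gre85]{Gre85}
M.~Green, \emph{The period map for hypersurface sections of high degree of an arbitrary variety}, Compos. Math. \textbf{55} (1985), 135--156.

\bibitem[Gri70]{Gri70}
P.~Griffiths, \emph{Periods of integrals on algebraic manifolds: summary of main results and discussion of open problems}, Bull. Amer. Math. Soc. \textbf{76} (1970), 228--296.

\bibitem[Ivi93]{Ivi93}
K.~Ivinskis, \emph{A variational Torelli theorem for cyclic coverings of high degree}, Compos. Math. \textbf{85} (1993), 201--228.

\bibitem[Kii78]{Kii78}
K.~I.~Kii, \emph{The local Torelli theorem for varieties with divisible canonical class}, Math. USSR-Izv. \textbf{12} (1978), 53--67.

\bibitem[Kon85]{Kon85}
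K.~Konno, \emph{On deformations and the local Torelli problem of cyclic branched coverings}, Math. Ann. \textbf{271} (1985), 601--617.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, Berlin, 2004.

\bibitem[LWP77]{LWP77}
D.~Lieberman, R.~Wilsker, and C.~Peters, \emph{A theorem of local-Torelli type}, Math. Ann. \textbf{231} (1977), 39--45.

\bibitem[Nor78]{Nor78}
Y.~Norimatsu, \emph{Kodaira vanishing theorem and Chern classes for $\partial$-manifolds}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{54} (1978), 107--108.

\bibitem[Par91]{Par91}
R.~Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Par98]{Par98}
R.~Pardini, \emph{On the period map for abelian covers of projective varieties}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{26} (1998), 719--735; section numbers as in \texttt{arXiv:alg-geom/9606002}.

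\bibitem[Pet76]{Pet76}
C.~Peters, \emph{The local Torelli-theorem. II: cyclic branched coverings}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 321--339.

\bibitem[Rei05]{Rei05}
I.~Reider, \emph{Infinitesimal Torelli theorem for double coverings of surfaces of general type}, J. Algebraic Geom. \textbf{14} (2005), 691--704.

\bibitem[Rei18]{Rei18}
I.~Reider, \emph{On the infinitesimal Torelli theorem for regular surfaces with very ample canonical divisor}, preprint, \texttt{arXiv:1803.01357}, 2018.

\bibitem[Sak84]{Sak84}
F.~Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\end{thebibliography}
\end{document}
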